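\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-noetherianity of skew-symmetric matrices]{A short proof of non-noetherianity for skew-symmetric matrices in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganapathy showed that, in characteristic two, the $\GL$-stable ideals of $\Sym(\lw^2(k^\infty))$ fail the ascending chain condition. We deduce this from two short identities in an exterior algebra over the integers. The same proof works in every positive characteristic.
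\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A polynomial ring in infinitely many variables can satisfy the ascending chain condition on ideals with enough symmetry. Cohen \cite{cohen} found this phenomenon for the infinite symmetric group, and Snowden \cite{snowden} applied its counterpart for $\GL=\GL(k^\infty)$ to syzygies. Draisma \cite{draisma} later proved that, over an infinite field, the chain condition holds for the \emph{radical} $\GL$-stable ideals of any finitely generated $\GL$-algebra. His theorem leaves the following problem.

\begin{question}\label{ques:main}
If $P$ is a polynomial representation of $\GL$ of finite length, must the $\GL$-stable ideals of $\Sym(P)$ satisfy the ascending chain condition?
\end{question}

For $P=\lw^2(k^\infty)$, the answer is yes in characteristic zero \cite{nss}, but Ganapathy \cite{gan24} showed that it is no in characteristic two. We give a simpler proof of his theorem. Nothing in it is special to the prime two, so from now on $k$ is an arbitrary field of characteristic $p>0$.

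Write $S=\Sym(\lw^2(k^\infty))=k[x_{i,j}\mid 1\le i<j]$, with $x_{j,i}=-x_{i,j}$ and $\deg(x_{i,j})=1$, and let $\fm$ be the ideal generated by the variables. Let $E$ be the exterior algebra on generators $t_{i,a}$, where $i\ge1$ and $1\le a\le p$. We study the kernel $K$ of the $\GL$-equivariant algebra map
\begin{equation}\label{eq:phi}
\phi\colon S\to E,\qquad x_{i,j}\mapsto\sum_{a=1}^p t_{i,a}t_{j,a}.
\end{equation}
The point is that $K$ needs generators of arbitrarily large degree.

\begin{theorem}\label{thm:gens}
For every $n\ge1$, the degree $np$ monomial
\[
w_n=x_{1,2}\,x_{2,3}^{p-1}\,x_{3,4}\,x_{4,5}^{p-1}\cdots x_{2n-1,2n}\,x_{2n,1}^{p-1}
\]
lies in $K$ but not in $\fm K$.
\end{theorem}

Let $J_d$ be the ideal generated by the homogeneous elements of $K$ of degree at most $d$. Theorem~\ref{thm:gens} has the following formal consequence.

\begin{theorem}\label{thm:main}
The ideals $J_p\subsetneq J_{2p}\subsetneq J_{3p}\subsetneq\cdots$ form a strictly ascending chain of $\GL$-stable ideals of $S$, all containing $\fm^{[p]}=(x_{i,j}^p)$. Thus Question~\ref{ques:main} has a negative answer for $P=\lw^2(k^\infty)$, and the chain condition fails even in $S/\fm^{[p]}$.
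\end{theorem}

The case $p=2$ is the main theorem of \cite{gan24}, including its form for $S/\fm^{[2]}=\lw(\lw^2(k^\infty))$. The case of odd $p$ appears to be new. It is left open in \cite[\S3.5(1)]{gan25}, together with the question of whether $\GL$-algebras generated in degrees less than $p$ are noetherian. Since $\lw^2$ has degree two, the theorem answers that question negatively for every odd $p$.

We know of two earlier arguments. In \cite{gan24}, the ideals are given by explicit generators, namely Pl\"ucker quadrics and cycles of bounded length. Their stability is proved by induction, with a case analysis of the action of a transvection on a cycle. Strictness of the chain is a separate theorem of Draisma--Krasilnikov--Krone \cite{dkk}, who were inspired by Vaughan-Lee \cite{vl}. In \cite{gan25}, Ganapathy treats all $p$ with a different algebra, using Rydh's minimal generators for multisymmetric polynomials, a theorem on their $p$-th powers, and a Frobenius splitting.

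Our ideals come from a kernel, so their stability is automatic and we never need to know their generators. The rest is easy to describe when $p=2$. Over $\bZ$, the cycle $w_n$ maps to $-2T$ for a monomial $T$, one copy of $-T$ for each way of coloring its edges alternately. By symmetry between the two colors, the coefficient of $T$ in $\phi(f)$ is always even, and half of it gives a functional modulo $2$ that kills $\fm K$. This functional does not kill $w_n$.

Two ingredients come from the works above. The use of cycles is due to \cite{dkk}, and for $p=2$ our functional turns out to be theirs (Remark~\ref{rmk:dkk}). The idea of mapping to an exterior algebra comes from the closing remark of \cite{gan24}, which notes that a variant of $\phi$ kills all cycles in characteristic two; that map plays no part in the proofs there. What we add is the filtration of the kernel by degree, the identity \eqref{eq:lambda} that controls all of $\fm K$ at once, and the extension to odd $p$. We set up notation in \S\ref{s:prelim} and give the proofs, which use no outside results, in \S\ref{s:proofs}.

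\section{Recollections}\label{s:prelim}

Let $V=k^\infty$ have basis $e_1,e_2,\ldots$, so that $x_{i,j}=e_i\wedge e_j$. We identify $E$ with $\lw(V^{\oplus p})$, where $t_{i,a}$ is the copy of $e_i$ in the $a$-th summand, and we call $a$ the \emph{color} of $t_{i,a}$. Each of the $p$ inclusions $V\to V^{\oplus p}$ induces a $\GL$-equivariant map $\lw^2(V)\to\lw^2(V^{\oplus p})$. Elements of even degree are central in $E$, so the sum of these maps extends to an equivariant algebra map $S\to E$. This is the map $\phi$ of \eqref{eq:phi}. It doubles degrees, so $K$ is homogeneous as well as $\GL$-stable.

The same definitions over $\bZ$ give a ring map $\phi\colon S_\bZ\to E_\bZ$, from which we recover \eqref{eq:phi} by tensoring with $k$. The squarefree monomials in the $t_{i,a}$, each taken with one choice of sign, form a basis of $E_\bZ$. The symmetric group $\fS_p$ acts on the ring $E_\bZ$ by permuting the colors. It permutes this basis up to sign, and it fixes every element of the image of $\phi$.

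\section{Proofs of Theorems~\ref{thm:gens} and~\ref{thm:main}}\label{s:proofs}

Fix $n\ge1$. Put
\[
T=\prod_{a=1}^p(t_{1,a}t_{2,a}\cdots t_{2n,a}),
\]
and let $\tau\colon E_\bZ\to\bZ$ extract the coefficient of $T$. The $p$ factors of $T$ have even degree and therefore commute. Hence $T$ and $\tau$ are both $\fS_p$-invariant.

\begin{lemma}\label{lem:sym}
For all $f\in S_\bZ$ and $i<j$, we have $\tau(\phi(x_{i,j}f))=p\,\tau(t_{i,1}t_{j,1}\phi(f))$.
\end{lemma}

\begin{proof}
The left side is $\sum_{a=1}^p\tau(t_{i,a}t_{j,a}\phi(f))$. Exchanging the colors $1$ and $a$ preserves $\tau$ and $\phi(f)$, so every summand equals the first.
\end{proof}

\begin{lemma}\label{lem:cycle}
In $E_\bZ$ we have $\phi(w_n)=p\,c\,T$, where $c=(-1)^{p-1}((p-1)!)^n$.
\end{lemma}

\begin{proof}
The $p$ summands of $\phi(x_{i,j})$ commute and square to zero, so
\begin{equation}\label{eq:power}
\phi(x_{i,j}^{p-1})=(p-1)!\sum_{a=1}^p\ \prod_{b\ne a}t_{i,b}t_{j,b}.
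\end{equation}
Expand $\phi(w_n)$ by applying \eqref{eq:phi} and \eqref{eq:power} alternately to the $2n$ factors $x_{1,2},x_{2,3}^{p-1},\ldots$. A term of the expansion chooses a color $a$ for each factor: the color used in \eqref{eq:phi}, or the color omitted in \eqref{eq:power}. Consecutive factors share an index, so if they choose different colors then the term repeats a generator and vanishes. Only the $p$ constant choices remain, and we get
\[
\phi(w_n)=((p-1)!)^n\sum_{a=1}^p\,(t_{1,a}t_{2,a}\cdots t_{2n,a})\prod_{b\ne a}(t_{2,b}\cdots t_{2n,b}\,t_{1,b}).
\]
Moving each $t_{1,b}$ past the $2n-1$ generators before it shows that every summand is $(-1)^{p-1}T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gens}]
Since $p=0$ in $k$, Lemma~\ref{lem:cycle} gives $w_n\in K$.

Define $\lambda=\frac1p\,\tau\circ\phi$ on $S_\bZ$. Then $\lambda(1)=0$, and by Lemma~\ref{lem:sym},
\begin{equation}\label{eq:lambda}
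\lambda(x_{i,j}f)=\tau(t_{i,1}t_{j,1}\phi(f)).
\end{equation}
In particular $\lambda$ takes integer values, so we may tensor with $k$ to obtain a linear map $\lambda\colon S\to k$. Both sides of \eqref{eq:lambda} are linear in $f$, so the identity holds over $k$ for all $f\in S$. Its right side vanishes when $f\in K$. Hence $\lambda$ kills $\fm K=\sum_{i<j}x_{i,j}K$. But $\lambda(w_n)=c$ by Lemma~\ref{lem:cycle}, and $c$ is prime to $p$. Thus $w_n\notin\fm K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each graded piece of $K$ is $\GL$-stable, hence so is each $J_d$. We have $\phi(x_{i,j}^p)=\sum_a(t_{i,a}t_{j,a})^p=0$ over $k$, so $\fm^{[p]}\subset J_p$. Finally, a homogeneous element of $J_d$ of degree greater than $d$ lies in $\fm K$. Theorem~\ref{thm:gens} therefore gives $w_{n+1}\in J_{(n+1)p}\setminus J_{np}$ for all $n\ge1$.
\end{proof}

\begin{remark}[Characteristic two]\label{rmk:dkk}
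Let $p=2$, and regard a monomial $u$ as a multigraph with an edge $\{i,j\}$ for each factor $x_{i,j}$. The coefficient $\tau(\phi(u))$ vanishes unless $u$ is a disjoint union of even cycles with vertex set $\{1,\ldots,2n\}$. If there are $r$ such cycles, Lemma~\ref{lem:cycle} applied to each of them gives $\lambda(u)=\pm2^{r-1}$. So over $k$, the functional $\lambda$ adds up the coefficients of the $2n$-cycles on this vertex set. This is the count behind the argument of Draisma--Krasilnikov--Krone, as presented in \cite[\S2]{gan24}. Our chain is nevertheless different from theirs, since $K$ does not contain the Pl\"ucker quadrics, and we do not reprove the statements of \cite{gan24} about that particular chain.
\end{remark}

\begin{remark}
Dividing an integral invariant by the characteristic before reducing is a familiar device in modular invariant theory; compare the indecomposable orthogonal invariants of Domokos--Frenkel \cite{df}. A map to an exterior algebra similar to $\phi$ is used by Xie \cite{xie} to study apolarity for the symmetric determinant.
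\end{remark}

\end{document}
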